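\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmk}{\mathbb{G}_{m,k}}
\newcommand{\eL}{\mathbb{L}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\K}[1]{\mathbf{K}(#1)}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\val}{\mathrm{v}}
\newcommand{\valrv}{\mathrm{v}_{\mathrm{rv}}}
\newcommand{\Isp}{\mathrm{I}_{\mathrm{sp}}}
\newcommand{\Var}[1]{\mathrm{Var}_{#1}}
\newcommand{\Varmu}{\mathrm{Var}^{\hat\mu}_{k}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eu}{\mathrm{eu}}
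\newcommand{\an}{\mathrm{an}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\RigSH}{\mathrm{RigSH}}
\newcommand{\QUSH}{\mathrm{QUSH}}
\newcommand{\Mot}{\mathrm{M}}
\newcommand{\Motr}{\mathrm{M}_{\Rig}}
\newcommand{\chir}{\chi_{\Rig}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calE}{\mathcal{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{Virtual rigid motives by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

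\begin{document}

\begin{abstract}
Forey constructed a ring morphism from the Grothendieck ring of semi-algebraic sets over $k((t))$ to the Grothendieck ring of rigid analytic motives, and compared it with the integral of Hrushovski and Kazhdan. We give a simpler proof of his theorem. The morphism is defined by inclusion--exclusion, and its invariance under semi-algebraic bijections follows from Nisnevich excision. Semi-stable models and motives of tubes are not needed. The construction is independent of motivic integration and works over every complete non-archimedean field of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero which contains all roots of unity, and put $K=k((t))$. We write $\SH(-)$ for the stable motivic homotopy category and $\K{\mathcal T}$ for the Grothendieck group of the compact objects of a triangulated category $\mathcal T$. For $F=k$ or $K$, cohomological motives with compact support define a ring morphism $\chi_F:\K{\Var{F}}\to\K{\SH(F)}$, studied by Ivorra and Sebag in \cite{IS}.

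The source and the target of $\chi_K$ both have non-archimedean counterparts that can be described in terms of $k$. For the source it is the Grothendieck ring $\K{\VF_K}$ of semi-algebraic sets. Hrushovski and Kazhdan \cite{HK} compute this ring by an isomorphism $\oint$, which leads to a morphism $\Theta\circ\calE_c\circ\oint$ with values in the Grothendieck ring $\K{\Varmu}$ of $k$-varieties with a good $\hat\mu$-action. For the target it is the category $\RigSH(K)$ of Ayoub \cite{Ayoub}, in which every smooth rigid variety $X$ has a homological motive $\Motr(X)$. Ayoub constructs an analytification functor $\Rig^*:\SH(K)\to\RigSH(K)$ and an equivalence $\mathfrak F:\QUSH(k)\to\RigSH(K)$, where $\QUSH(k)\subset\SH(\Gmk)$ consists of the quasi-unipotent motives. Let $\mathfrak R$ be a quasi-inverse of $\mathfrak F$.

The two theories are linked by the following result, which is the main theorem of \cite{Forey}. Its notation is explained in Sections \ref{sec-integration} and \ref{sec-motives}.

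\begin{Theorem}[{Forey \cite[Theorem 1.1]{Forey}}]
\label{thm-main}
There is exactly one ring morphism $\chir:\K{\VF_K}\to\K{\RigSH(K)}$ satisfying
\begin{equation}
\label{eq-main}
\chir(X)=[\Motr(X)(-d)]
\end{equation}
whenever $X$ is a connected, smooth and quasi-compact rigid $K$-variety of dimension $d$. It makes the following diagram commutative:
\[
\xymatrixcolsep{1pc}
\xymatrix{
\K{\Var{K}} \ar[d]_{\chi_K} \ar[r] &\K{\VF_K} \ar[d]_{\chir} \ar[r]^-{\oint}_-{\simeq} & \K{\RV_K[*]}/\Isp\ar[r]^-{\Theta\circ \calE_c }&\K{\Varmu} \ar[d]^{\chi_{\hat \mu}}\ar[r] & \K{\Var{k}} \ar[d]^{\chi_k} \\
\K{\SH(K)} \ar[r]_-{\Rig^*} &\K{\RigSH(K)} \ar[rr]^-{\simeq}_-{\mathfrak{R}} && \K{\QUSH(k)} \ar[r]_-{1^*} &\K{\SH(k)}.
}
\]
\end{Theorem}

Forey defines $\chir$ through $\oint$, so that the difficulty lies in \eqref{eq-main}. He chooses a semi-stable formal model of $X$, describes the tubes of its strata by means of the \'etale local structure of such models, and computes both sides. To assemble the motives of the tubes he uses a theorem of Ayoub, Ivorra and Sebag \cite[Theorem 5.1]{AIS}, by which the motive of the tube of a closed stratum does not change when smaller strata are removed.

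We go in the opposite direction and take \eqref{eq-main} as the definition. Call \emph{domain} of a variety $V$ a finite union of sets $\set{\abs{f_1}\le1,\dots,\abs{f_m}\le1}$, where the $f_i$ are regular on a Zariski open subset of $V$. A domain is at once a semi-algebraic set and a rigid variety, in general not quasi-compact.

\begin{Theorem}
\label{thm-general}
Let $K$ be any field of characteristic zero which is complete for a non-trivial non-archimedean absolute value. There is a ring morphism $\chir:\K{\VF_K}\to\K{\RigSH(K)}$ such that, for every domain $U$ of a smooth $K$-variety of pure dimension $d$, the motive $\Motr(U)$ is compact and
\[
\chir(U)=[\Motr(U)(-d)].
\]
The classes of the quasi-compact domains of smooth varieties generate the group $\K{\VF_K}$, so they determine $\chir$.
\end{Theorem}

The idea is as follows. By Mayer--Vietoris, $U\mapsto[\Motr(U)(-d)]$ extends to an additive function on all semi-algebraic subsets of $V$. A semi-algebraic bijection is, piece by piece, a composite of immersions, \'etale maps and their inverses. In both cases invariance comes from one excision statement, Proposition \ref{prop-excision}, which also yields compactness. The residue characteristic plays no role, so $K$ may for instance be $\Qq_p$.

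Theorem \ref{thm-main} follows because \eqref{eq-main} is local on $X$ and the middle square can be tested on generators of $\K{\VF_K}$. In particular we never compute the integral of a general $X$.

Theorem \ref{thm-general} uses only the formal properties of $\RigSH(K)$ listed in Section \ref{sec-rigid-motives}, quantifier elimination, the existence of flat formal models, and resolution of singularities for $K$-varieties. To deduce Theorem \ref{thm-main} we add the algebraization of smooth affinoids. For the middle square we also use, as Forey does, the structure theorems of \cite{HK} and Ayoub's Theorem \ref{thm-ayoub} on the generators of $\QUSH(k)$.

Our plan has a precedent in \'etale cohomology. Hrushovski and Loeser \cite{HL} define an $\ell$-adic Euler characteristic directly on $\K{\VF_K}$, using a finiteness theorem of Martin \cite{Martin}, and compare it with $\oint$ afterwards. The proof of Corollary \ref{cor-gysin} is the local step in the purity theorem of Morel and Voevodsky \cite[\S3.2]{MV}. Direct images with compact support have since been constructed for rigid motives by Ayoub, Gallauer and Vezzani \cite{AGV}; we do not use them.

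Section \ref{sec-integration} deals with semi-algebraic sets and Section \ref{sec-motives} with motives. Both theorems are proved in Section \ref{sec-realization}. In Sections \ref{sec-domains}, \ref{sec-rigid-motives}, \ref{sec-motives-domains} and \ref{sec-definition} the field $K$ is as in Theorem \ref{thm-general}; elsewhere $K=k((t))$. Varieties are reduced, separated and of finite type, smooth varieties are equidimensional, and rigid varieties are quasi-separated.

\section{Preliminaries on semi-algebraic sets and integration}
\label{sec-integration}

We introduce domains in Section \ref{sec-domains}. In Section \ref{sec-HK} we state the results of Hrushovski and Kazhdan and extract from them generators of $\K{\VF_K}$.

\subsection{Semi-algebraic sets and domains}
\label{sec-domains}

Let $\Kb$ be an algebraic closure of $K$ and $V$ a $K$-variety. A subset of $V(\Kb)$ is \emph{semi-algebraic} if, on each affine open subset of $V$, it is a Boolean combination of sets $\set{\abs f\le\abs g}$ with $f,g$ regular. The ring $\K{\VF_K}$ is generated by such sets, up to bijections with semi-algebraic graph, subject to additivity for disjoint unions. Subsets of affine spaces suffice to define it.

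Algebraically closed non-trivially valued fields admit quantifier elimination \cite{Robinson}. Hence images of semi-algebraic sets under morphisms are semi-algebraic, and a first order statement over $K$ which holds in $\Kb$ holds in every algebraically closed valued extension of $K$. We call the latter property \emph{transfer}.

\begin{Definition}
A \emph{basic domain} of $V$ is a set
\[
\set{x\in V'(\Kb)\mid \abs{f_1(x)}\le1,\dots,\abs{f_m(x)}\le1},
\]
where $V'\subset V$ is Zariski open, $m\ge0$ and $f_i\in\mathcal O(V')$. A \emph{domain} is a finite union of basic domains.
\end{Definition}

Basic domains are stable under finite intersections, products and inverse images. They generate the Boolean algebra of semi-algebraic sets, because
\[
\set{\abs f\le\abs g}=\set{g\ne0,\ \abs{f/g}\le1}\cup\set{f=g=0}.
\]
Thus every semi-algebraic set is a finite disjoint union of differences $U\setminus U'$ of domains $U'\subset U$.

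We regard rigid varieties as adic spaces, so that admissible covers become open covers \cite[(1.1.11)]{Huber}. The points of $V^\an$ are those induced by the sets $V(C)$, where $C$ runs over the algebraically closed valued extensions of $K$, of any rank, with $\abs{K^\times}$ cofinal in $\abs{C^\times}$. The formula defining a domain $U$ also defines an open subset of $V^\an$. By transfer this subset depends only on $U$, and we denote it again by $U$. In particular, a finite cover of a domain by domains is an open cover.

Conversely, every quasi-compact open subset of $V^\an$ is a domain. Indeed, it is a finite union of rational subsets of affinoids $\set{\abs{x_1},\dots,\abs{x_n}\le 1}\subset V'^{\an}$, where $V'$ is affine and the $x_i$ generate $\mathcal O(V')$. By density, these rational subsets can be defined by elements of $\mathcal O(V')$.

\subsection{Generators of $\K{\VF_K}$}
\label{sec-HK}

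Let $K=k((t))$, with valuation $\val$ normalized by $\val(t)=1$. Let $\overline R$ be the valuation ring of $\Kb$ and $\mathfrak m$ its maximal ideal. Put $\RV=\Kb^\times/(1+\mathfrak m)$, with the maps $\rv:\Kb^\times\to\RV$ and $\valrv:\RV\to\Gamma=\Qq$, and set $\bt=\rv(t)$. Definable means definable over $K$. The definable subsets of $\Gamma^n$ are the Boolean combinations of closed rational polyhedra. The bounded Euler characteristic $\eu_c$ is the additive function on them which equals $1$ on every non-empty closed polyhedron, bounded or not.

A definable set $Y\subset\RV^m$ admitting a definable finite-to-one map $g:Y\to\RV^n$ has a class $[Y]_n$, independent of $g$, in a graded ring $\K{\RV_K[*]}$. We use the following facts; see also the summary in \cite[\S2]{HL}.
\begin{itemize}
\item[(H1)] The set $\set{(x,y)\in(\Kb^\times)^n\times Y\mid \rv(x)=g(y)}$ is in definable bijection with a semi-algebraic set. Its class $\mathfrak L[Y]_n$ defines a surjective ring morphism $\mathfrak L:\K{\RV_K[*]}\to\K{\VF_K}$. The kernel is the ideal $\Isp$, and $\oint$ is the inverse of the induced isomorphism \cite[Theorem 8.8]{HK}.
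\item[(H2)] The ring $\K{\RV_K[*]}$ is generated by the classes $[\valrv^{-1}(\Delta)]_n$ with $\Delta\subset\Gamma^n$ definable, and the classes $[Y]_n$ with $\valrv(Y)$ a single point \cite[Corollary 10.3]{HK}.
\item[(H3)] The ring morphism $\Theta\circ\calE_c:\K{\RV_K[*]}/\Isp\to\K{\Varmu}$ sends $[\valrv^{-1}(\Delta)]_n$ to $\eu_c(\Delta)[\Gmk]^n$. If $\valrv(Y)=\set{(a_1/r,\dots,a_m/r)}$, it sends $[Y]_n$ to the class of the constructible subset of $\Gmk^m$ obtained by dividing the $i$-th coordinate by $\rv(t^{1/r})^{a_i}$, with $\mu_r$ acting with weights $a_i$ \cite[Theorem 10.5]{HK}, \cite[\S4.3]{HL}.
\end{itemize}
We abbreviate $\Theta\circ\calE_c\circ\oint$ to $\Vol$.

For a smooth affine $k$-variety $X$, a unit $f$ on $X$ and $r\ge1$, consider
\[
Q_r^\gm(X,f)=X[T,T^{-1},z]/(z^r-Tf)\longrightarrow\Gmk=\Spec\, k[T,T^{-1}].
\]
Let $P_r(X,f)$ be its fiber at $T=1$, on which $\mu_r$ acts by multiplying $z$. Its fiber at $T=t$ is a smooth $K$-variety of dimension $\dim X$, whose analytification we denote by $Q_r^\an(X,f)$. It contains the basic domain
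\[
Q_r^\Rig(X,f)=\set{(x,z)\in X(\overline R)\times\Kb\mid z^r=tf(x)}.
\]
Call $X$ a \emph{chart} of dimension $d$ if it is an affine locally closed subvariety of a split $k$-torus and admits an \'etale map to $\Gmk^d$. The next lemma is known in several forms (\cite[\S4.3]{HL}, \cite[\S2.2]{Forey}, \cite[\S2.5]{NP}); we include a proof.

\begin{Lemma}
\label{lem-generators}
The ring $\K{\VF_K}$ is generated by the classes of the sets $\val^{-1}(\Delta)$, for $\Delta\subset\Gamma^n$ definable, and $Q^\Rig_r(X,f)$, for $X$ a chart. Moreover
\[
\Vol(\val^{-1}(\Delta))=\eu_c(\Delta)[\Gmk]^n,\qquad \Vol(Q_r^\Rig(X,f))=[P_r(X,f)].
\]
\end{Lemma}

\begin{proof}
By definition $\mathfrak L[\valrv^{-1}(\Delta)]_n=[\val^{-1}(\Delta)]$. For a chart $X$ with \'etale map $g:X\to\Gmk^d$, put
\[
Q_r^\RV(X,f)=\set{(u,w)\in X(\overline k)\times\RV\mid w^r=\bt f(u)}.
\]
By Hensel's lemma, $(x,z)\mapsto(g(x),\ x\bmod\mathfrak m,\ \rv(z))$ is a bijection from $Q_r^\Rig(X,f)$ to the set that (H1) attaches to $Q_r^\RV(X,f)$ and $(u,w)\mapsto g(u)$. Hence $\mathfrak L[Q_r^\RV(X,f)]_d=[Q_r^\Rig(X,f)]$, and both formulas follow from (H3).

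By (H1) and (H2), it remains to express $\mathfrak L[Y]_n$ in terms of our classes when $\valrv(Y)=\set{(\gamma_1,\dots,\gamma_m)}$. Let $\frac1r\Zz$ be the group generated by $1$ and the $\gamma_i$. Choose a Laurent monomial $w$ in $\bt,y_1,\dots,y_m$ which has valuation $1/r$ on $Y$, and put $u_0=w^r/\bt$ and $u_i=y_iw^{-r\gamma_i}$. The set $u(Y)\subset(\overline k{}^\times)^{m+1}$ is definable, hence constructible over $k$. The map $y\mapsto(u,w)$ embeds $Y$ in
\[
\set{(u,w)\mid u\in u(Y),\ w^r=\bt u_0}.
\]
It is onto, since the inertia group of $\Kb/K$ preserves its image, fixes $u$, and permutes transitively the $r$ possible values of $w$. Partitioning $u(Y)$ into charts, we may therefore assume $Y=Q_r^\RV(X,f)$, with $X$ of dimension $d\le n$. Then $[Y]_n=[Y]_d\,[1]_1^{n-d}$, and $\mathfrak L[1]_1=[\mathfrak m]=1+[\val^{-1}(\Qq_{>0})]$.
\end{proof}

\begin{Remark}
\label{rem-class}
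In Theorem \ref{thm-main}, the class of a quasi-compact rigid variety $X$ is, as in \cite{Forey}, that of the underlying subanalytic set. This makes sense because the theory of \cite{HK} identifies the Grothendieck rings of subanalytic and of semi-algebraic sets. We need only three immediate properties of this class: it depends only on the isomorphism class of $X$, it satisfies inclusion--exclusion for finite covers by quasi-compact open subsets, and it is the usual class when $X$ is a domain.
\end{Remark}

\section{Preliminaries on motives}
\label{sec-motives}

Section \ref{sec-rigid-motives} lists the properties of rigid motives on which the construction rests. Section \ref{sec-chimu} describes $\chi_{\hat\mu}$ and settles the right square of Theorem \ref{thm-main}.

\subsection{Rigid motives}
\label{sec-rigid-motives}

For an open subset $X'$ of a smooth rigid variety $X$, let $\Motr(X/X')$ be the cone of $\Motr(X')\to\Motr(X)$. The following properties come with the construction of the tensor triangulated category $\RigSH(K)$ in \cite[\S\S1.2--1.3]{Ayoub}; see also \cite[\S2]{AGV}.
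\begin{itemize}
\item[(M1)] One has $\Motr(X\times Y)\simeq\Motr(X)\otimes\Motr(Y)$. If $\Bb^1$ is the closed unit disc, then $\Motr(\Bb^1\times X)\to\Motr(X)$ is an isomorphism.
\item[(M2)] If a morphism of pairs induces an isomorphism $Y/Y'\to X/X'$ of pointed Nisnevich sheaves, then $\Motr(Y/Y')\simeq\Motr(X/X')$. Open covers are Nisnevich covers. So is the generic fiber of a family of \'etale maps of formal models which is a Nisnevich cover on special fibers.
\item[(M3)] The functor $\Rig^*$ is monoidal and triangulated, respects Tate twists, and sends the motive of a smooth variety $V$ to $\Motr(V^\an)$. In particular $\Motr(\Aa^c)\simeq\un$ and $\Motr(\Aa^c/(\Aa^c\setminus0))\simeq\un(c)[2c]$.
\item[(M4)] The objects $\Motr(X)(n)$, for $X$ smooth and quasi-compact and $n\in\Zz$, are compact generators.
\end{itemize}
A special case of (M2) is the Mayer--Vietoris isomorphism, for open subsets $X_1$ and $X_2$ of a smooth rigid variety:
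\begin{equation}
\label{eq-MV}
\Motr(X_1/(X_1\cap X_2))\simeq\Motr((X_1\cup X_2)/X_2).
\end{equation}

\subsection{The morphism $\chi_{\hat\mu}$}
\label{sec-chimu}

Let $K=k((t))$. The category $\QUSH(k)$ is the triangulated subcategory with sums of $\SH(\Gmk)$ generated by the twists of the motives $\Mot_{\Gm}(Q_r^\gm(X,f))$. The functor $\mathfrak F$ is pull-back along $T\mapsto t$ followed by $\Rig^*$, so it sends this motive to $\Motr(Q_r^\an(X,f))$. On the way to proving that $\mathfrak F$ is an equivalence \cite[Scholie 1.3.26]{Ayoub}, Ayoub shows the following.

\begin{Theorem}[{\cite[Th\'eor\`eme 1.3.11]{Ayoub}}]
\label{thm-ayoub}
For $X$ smooth over $k$, $f$ a unit on $X$ and $r\ge1$, the inclusion induces an isomorphism $\Motr(Q_r^\Rig(X,f))\simeq\Motr(Q_r^\an(X,f))$.
\end{Theorem}

For $a:Y\to S$, put $\Mot^\vee_{S,c}(Y)=a_!\un$, so that $\chi_F[Y]=[\Mot^\vee_{F,c}(Y)]$. These objects satisfy localization, base change and the K\"unneth formula \cite{AyoubSix}. If $a$ is smooth and $\Omega_{Y/S}$ is free of rank $d$, then
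\begin{equation}
\label{eq-smooth}
\Mot^\vee_{S,c}(Y)\simeq\Mot_S(Y)(-d)[-2d].
\end{equation}

We present the morphism $\chi_{\hat\mu}$ of \cite{Forey} by the twisting construction of Guibert, Loeser and Merle \cite{GLM}. For a quasi-projective $k$-variety $Y$ with an action of $\mu_n$, let
\[
\widetilde Y=(Y\times\Gmk)/\mu_n,\qquad \zeta\cdot(y,s)=(\zeta y,\zeta^{-1}s),
\]
viewed over $\Gmk$ through $T=s^n$. This depends only on the action of $\hat\mu$, and it is compatible with equivariant stratifications and with products. It turns a linear representation into a vector bundle on $\Gmk$, which is trivial. It turns $P_r(X,f)$ into $Q_r^\gm(X,f)$.

Stratify $Y$ by stabilizers and apply Kummer theory. This cuts $Y$ into varieties $P_r(X,f)$ with $\Omega_X$ free. By localization and \eqref{eq-smooth}, $\Mot^\vee_{\Gm,c}(\widetilde Y)$ is then a compact object of $\QUSH(k)$. So we obtain a ring morphism
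\[
\chi_{\hat\mu}:\K{\Varmu}\to\K{\QUSH(k)},\qquad[Y]\mapsto[\Mot^\vee_{\Gm,c}(\widetilde Y)].
\]
The fiber of $\widetilde Y$ at $T=1$ is $Y$, so base change gives
\begin{equation}
\label{eq-right}
1^*\chi_{\hat\mu}[Y]=\chi_k[Y].
\end{equation}
Put $\eL=[\un(-1)]\in\K{\RigSH(K)}$. For a chart $X$ of dimension $d$, \eqref{eq-smooth} gives
\begin{equation}
\label{eq-values}
\mathfrak F\chi_{\hat\mu}[\Aa^1_k]=\eL,\qquad
\mathfrak F\chi_{\hat\mu}[P_r(X,f)]=[\Motr(Q_r^\an(X,f))(-d)].
\end{equation}

\section{Realization map for semi-algebraic sets}
\label{sec-realization}

In Section \ref{sec-motives-domains} we prove excision and deduce that motives of domains are compact. Section \ref{sec-definition} contains the construction of $\chir$ and the proof of Theorem \ref{thm-general}. We evaluate $\chir$ on the sets $\val^{-1}(\Delta)$ in Section \ref{sec-gamma} and prove Theorem \ref{thm-main} in Section \ref{sec-compatibilities}.

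\subsection{Motives of domains}
\label{sec-motives-domains}

\begin{Proposition}
\label{prop-excision}
Let $p:W\to V$ be an \'etale morphism of smooth varieties. Let $U'\subset U$ be domains of $V$, let $Y\subset p^{-1}(U)$ be a domain of $W$, and put $Y'=Y\cap p^{-1}(U')$. If $p:Y\setminus Y'\to U\setminus U'$ is bijective on $\Kb$-points, then
\[
\Motr(Y/Y')\simeq\Motr(U/U').
\]
\end{Proposition}

We first isolate the only place where formal models occur.

\begin{Lemma}
\label{lem-cover}
Let $Y\to X$ be an \'etale morphism of smooth, separated and quasi-compact rigid varieties, and let $X'\subset X$ be a quasi-compact open subset. Suppose that every $\Kb$-point of $X\setminus X'$ has exactly one preimage in $Y(\Kb)$. Then $\set{Y,X'}$ is a Nisnevich cover of $X$.
\end{Lemma}

\begin{proof}
A flat morphism of quasi-compact rigid varieties has a flat formal model $\calY\to\calX$ \cite[Theorem 5.2]{BL2}. After pulling back along an admissible blow-up of $\calX$, we may assume that $X'$ is the generic fiber of an open formal subscheme $\calX'$ \cite[Lemma 4.4]{BL1}. Let $Z$ be the reduced complement of $\calX'$ in the special fiber.

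A closed point $z\in Z$ is the specialization of a point $\Spf(R')\to\calX$, where $R'$ is the valuation ring of a finite extension $K'$ of $K$. The pull-back $\calY\times_\calX\Spf(R')$ is flat over $R'$. Its generic fiber is \'etale over $K'$ and has a single geometric point. So it is a flat formal model of a rational point, that is, $\Spf(R')$ itself. It follows that the fiber of $\calY$ over $z$ is $\Spec\,\kappa(z)$.

Being flat, $\calY\to\calX$ is therefore \'etale on an open neighborhood $\calY_1$ of the preimage of $Z$. The \'etale map $\calY_1\times_\calX Z\to Z$ has degree one over each closed point, so it is an isomorphism. Hence $\set{\calY_1,\calX'}$ is a Nisnevich cover of $\calX$, and its generic fiber refines $\set{Y,X'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-excision}]
As $p$ is \'etale and separated, the diagonal is open and closed in $Y\times_UY$; write $Y\times_UY=Y\sqcup E$. The hypothesis says that $U=U'\cup p(Y)$ and that $E$ lies above $U'$. By transfer, both statements hold for the adic spaces.

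We claim that $\set{Y,U'}$ is a Nisnevich cover of $U$. Let $Y_0\subset Y$ be an affinoid open subset, and let $X$ and $X'$ be the images in $U$ of $Y_0$ and of $E\cap(Y_0\times_UY_0)$. They are quasi-compact, and they are open because \'etale maps are open \cite[Proposition 1.7.8]{Huber}. By Lemma \ref{lem-cover}, $\set{Y_0,X'}$ is a Nisnevich cover of $X$. Now $X'\subset U'$, and as $Y_0$ varies the sets $X$ together with $U'$ form an open cover of $U$. This proves the claim.

By (M2) it is enough to show that the left square below is cocartesian in Nisnevich sheaves.
\[
\xymatrix{Y'\ar[r]\ar[d]&Y\ar[d]\\U'\ar[r]&U}
\qquad\qquad
\xymatrix{Y'\sqcup E\ar[r]\ar[d]&Y\sqcup E\ar[d]\\Y'\ar[r]&Y}
\]
This can be checked after base change to the members of a cover of $U$. Over $U'$ both horizontal arrows become isomorphisms. Over $Y$ we obtain the right square, which is cocartesian.
\end{proof}

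Call $(V,Z)$ a \emph{coordinate pair} of codimension $c$ if there is an \'etale map $V\to\Aa^{d-c}\times\Aa^c$ such that $Z$ is the preimage of $\Aa^{d-c}\times0$. Every closed immersion $Z\subset V$ of smooth varieties has this form Zariski locally around each point of $Z$.

\begin{Corollary}
\label{cor-gysin}
If $(V,Z)$ is a coordinate pair of codimension $c$ and $U$ is a domain of $V$, then
\[
\Motr(U/(U\setminus Z))\simeq\Motr(U\cap Z)(c)[2c].
\]
\end{Corollary}

\begin{proof}
The part of $V\times_{\Aa^d}(Z\times\Aa^c)$ above $\Aa^{d-c}\times0$ is $Z\times_{\Aa^{d-c}}Z$, which is the disjoint union of the diagonal $D$ and a closed subset. Removing this closed subset, we get a variety $W$ with \'etale maps $p:W\to V$ and $q:W\to Z\times\Aa^c$ such that $p^{-1}(Z)=q^{-1}(Z\times0)=D\simeq Z$. Put $B=U\cap Z$ and $Y=p^{-1}(U)\cap q^{-1}(B\times\Aa^c)$, so that $Y\cap D\simeq B$. Proposition \ref{prop-excision}, applied to $p$ and to $q$, gives
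\[
\Motr(U/(U\setminus Z))\simeq\Motr(Y/(Y\setminus D))\simeq\Motr\big((B\times\Aa^c)/(B\times(\Aa^c\setminus0))\big).
\]
We conclude by (M1) and (M3).
\end{proof}

\begin{Proposition}
\label{prop-compact}
The motive of a domain of a smooth variety is compact. The group $\K{\VF_K}$ is generated by the classes of quasi-compact domains of smooth varieties.
\end{Proposition}

\begin{proof}
Let $G$ be the subgroup generated by these classes. We prove by induction on $d$ that domains of smooth varieties of dimension at most $d$ have compact motives, and that semi-algebraic subsets of varieties of dimension at most $d$ have their classes in $G$. By \eqref{eq-MV} for the first assertion, and by stratification and inclusion--exclusion for the second, it suffices to treat $U=\set{\abs{f_1},\dots,\abs{f_m}\le1}\subset V$, where $V$ is smooth of dimension $d$ and $f_i\in\mathcal O(V)$.

By the theorems of Nagata and Hironaka, $V$ is a dense open subset of a smooth proper variety $\overline V$ on which $(f_1,\dots,f_m)$ extends to a morphism to $(\mathbb P^1)^m$. The preimage $\overline U$ of the closed unit polydisc is a quasi-compact domain of $\overline V$, and $\overline U\cap V=U$. By induction, $[U]=[\overline U]-[\overline U\setminus V]$ lies in $G$.

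Let $V_1\supset V$ be a Zariski open subset of $\overline V$, maximal among those for which $\Motr((\overline U\cap V_1)/U)$ is compact. Suppose that $F=\overline V\setminus V_1$ is not empty. As $F$ is generically smooth, some open $N\subset\overline V$ meeting $F$ gives a coordinate pair $(N,N\cap F)$. By \eqref{eq-MV} and Corollary \ref{cor-gysin}, the cone of
\[
\Motr(\overline U\cap V_1)\to\Motr(\overline U\cap(V_1\cup N))
\]
is a shifted twist of $\Motr(\overline U\cap N\cap F)$, which is compact by induction. This contradicts the maximality of $V_1$. So $\Motr(\overline U/U)$ is compact. Since $\Motr(\overline U)$ is compact by (M4), so is $\Motr(U)$.
\end{proof}

\subsection{Definition of $\chir$}
\label{sec-definition}

Let $V$ be smooth of dimension $d$. For a domain $U$ of $V$, put
\[
m_V(U)=[\Motr(U)(-d)]\in\K{\RigSH(K)}.
\]
Then $m_V(\emptyset)=0$, and $m_V(U_1\cup U_2)+m_V(U_1\cap U_2)=m_V(U_1)+m_V(U_2)$ by \eqref{eq-MV}. It is elementary that a group-valued function with these two properties on a lattice of sets extends uniquely to a finitely additive function on the ring of sets generated by the lattice \cite{Pettis}. Thus $m_V(S)$ is defined for every semi-algebraic subset $S$ of $V$, and $m_V(U\setminus U')=[\Motr(U/U')(-d)]$ for domains $U'\subset U$.

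\begin{Proposition}
\label{prop-invariance}
Let $p:W\to V$ be a morphism of smooth varieties which is injective on a semi-algebraic subset $A$ of $W$. Then $m_W(A)=m_V(p(A))$.
\end{Proposition}

\begin{proof}
Both sides are additive in $A$.

\emph{Step 1: $p$ is an immersion.} For an open immersion the two sides agree on domains, hence everywhere. So we may work locally, and assume that $V$ is affine and that $(V,W)$ is a coordinate pair of codimension $c$. For a domain $U$ of $V$, Corollary \ref{cor-gysin} gives
\[
m_V(U\cap W)=[\Motr(U\cap W)(c-\dim V)]=m_W(U\cap W).
\]
The sets $U\cap W$ form a lattice which generates the semi-algebraic subsets of $W$, and the result follows.

\emph{Step 2: $V$ is affine, $p$ is finite \'etale, and $A$ is a Boolean combination of sets $\set{\abs f\le1}$ with $f\in\mathcal O(W)$.} The point is that, piecewise on $V$, the opposite condition $\abs f>1$ is also given by a domain. Choose a monic equation $\sum_ja_jf^j=0$ with $a_j\in\mathcal O(V)$. At a point of $V(\Kb)$, let $i$ be the largest index for which $\abs{a_i}$ is maximal; in particular $a_i\neq0$. At every point of $W(\Kb)$ above it,
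\begin{equation}
\label{eq-newton}
\abs f>1\iff\abs{a_i}\le\abs{a_jf^{j-i}}\ \text{ for some }j>i.
\end{equation}
Indeed, if $\abs f\le1$ then $\abs{a_jf^{j-i}}\le\abs{a_j}<\abs{a_i}$ for all $j>i$. If $\abs f>1$ then $\abs{a_jf^j}<\abs{a_if^i}$ for all $j<i$, and since the terms add up to zero, $\abs{a_jf^j}\ge\abs{a_if^i}$ for some $j>i$. The right side of \eqref{eq-newton} says that the point lies in the domain
\[
\bigcup_{j>i}\set{h_j\neq0,\ \abs{a_i/h_j}\le1},\qquad h_j=a_jf^{j-i}.
\]

Now partition $p(A)$ into sets $S=U\setminus U'$, with $U'\subset U$ domains, on which the index $i$ of each $f$ occurring in $A$ is constant. The set $A$ is obtained from the sets $\set{\abs f\le1}$ and $\set{\abs f>1}$ by unions and intersections. Hence, for each $S$, there is a domain $Y\subset p^{-1}(U)$ with $A\cap p^{-1}(S)=Y\cap p^{-1}(S)$. This set is $Y\setminus p^{-1}(U')$, and $p$ maps it bijectively onto $S$. Proposition \ref{prop-excision} gives $m_W(A\cap p^{-1}(S))=m_V(S)$, and we sum over $S$.

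\emph{Step 3: the general case.} We argue by induction on the dimension of the Zariski closure of $A$, the empty set being trivial. We may thus discard subsets of smaller dimension, and assume that this closure is irreducible. By Step 1 we may replace $W$ and $V$ by smooth dense open subsets of the closures of $A$ and $p(A)$, and shrink them further at will.

So we may assume that $A$ is Zariski dense in $W$, that $W$ is affine, and that the non-zero functions in a formula for $A$ are units. Then $A$ is a Boolean combination of sets $\set{\abs f\le1}$ with $f\in\mathcal O(W)$. In particular it is open in $W(\Kb)$ for the valuation topology. As the characteristic is zero, we may also assume that $p$ is smooth. Since $p$ is injective on $A$, a point of $A$ is isolated in its fiber, so $p$ has relative dimension zero. Thus $p$ is \'etale, and it is finite over a dense affine open subset of $V$. Step 2 applies.
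\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
For a semi-algebraic subset $S$ of $\Aa^n$, define
\[
\chir(S)=m_{\Aa^n}(S).
\]
Let $A\subset\Aa^{n+n'}$ be the graph of a semi-algebraic bijection $S\to S'$. Proposition \ref{prop-invariance}, applied to the two projections, gives $\chir(S)=\chir(A)=\chir(S')$. So $\chir$ is a well-defined group morphism on $\K{\VF_K}$, and it sends a point to $1$. The identity $\chir(S\times S')=\chir(S)\chir(S')$ holds for domains by (M1), hence in general by additivity in each variable.

Cutting a smooth variety $V$ along an affine open cover and applying Step 1 above, we get $\chir(S)=m_V(S)$ for every semi-algebraic subset $S$ of $V$. For domains this is the required formula. The other assertions are Proposition \ref{prop-compact}.
\end{proof}

\subsection{The $\Gamma$ part}
\label{sec-gamma}

From now on $K=k((t))$. Note that $\chir(\Aa^1)=\eL$.

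\begin{Lemma}
\label{lem-gamma}
For every definable $\Delta\subset\Gamma^n$, one has $\chir(\val^{-1}(\Delta))=\eu_c(\Delta)(\eL-1)^n$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Both sides are additive in $\Delta$. By linear cell decomposition, the indicator function of $\Delta$ is an integral combination of those of sets
\[
\Delta'\times\Gamma\quad\text{and}\quad\set{(\gamma',\gamma)\in\Delta'\times\Gamma\mid\pm\gamma\ge\ell(\gamma')},
\]
where $\Delta'\subset\Gamma^{n-1}$ is a non-empty closed polyhedron and $\ell$ is a rational affine function. These sets have $\eu_c=1$, and $U=\val^{-1}(\Delta')$ is a domain of $\Gm^{n-1}$. So it suffices to prove that $\chir(\val^{-1}(\Delta))=(\eL-1)\chir(U)$ when $\Delta$ is one of them.

For $\Delta'\times\Gamma$ this follows from multiplicativity. In the other case we may assume that the sign is $+$, by inverting the last coordinate. Then $\val^{-1}(\Delta)$ is the complement of $U\times0$ in a domain
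\[
D=\set{(x,y)\in U\times\Aa^1\mid\abs{y^r/h(x)}\le1},
\]
where $r\ge1$ and $h$ is a Laurent monomial in $t$ and $x$. The map $\Bb^1\times D\to D$, $(s,x,y)\mapsto(x,sy)$, contracts $D$ onto $U\times0$. By (M1) we have $\Motr(D)\simeq\Motr(U)$, whence $\chir(D)=\eL\,\chir(U)$.
\end{proof}

\subsection{Compatibilities of $\chir$}
\label{sec-compatibilities}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\chir$ be the morphism of Theorem \ref{thm-general}.

\emph{Formula \eqref{eq-main}.} Choose a finite affinoid cover $(X_i)$ of $X$. By Elkik \cite[Th\'eor\`eme 7]{Elkik}, a smooth $K$-affinoid is the generic fiber of the completion of an affine $k[[t]]$-scheme of finite type. It is therefore isomorphic to an open subset of $V^\an$ for some smooth variety $V$. Hence every intersection of some of the $X_i$ is isomorphic to a quasi-compact domain of a smooth variety of dimension $d$, and satisfies \eqref{eq-main} by Theorem \ref{thm-general}. Both sides of \eqref{eq-main} satisfy inclusion--exclusion, by Remark \ref{rem-class} and \eqref{eq-MV}. So \eqref{eq-main} holds for $X$.

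\emph{Uniqueness.} A quasi-compact domain is the disjoint union of its finitely many connected components. By Proposition \ref{prop-compact}, the classes to which \eqref{eq-main} applies thus generate $\K{\VF_K}$.

\emph{The left square.} The group $\K{\Var K}$ is generated by the smooth varieties $V$ with $\Omega_V$ free. Such a variety is a domain of itself, so by (M3) and \eqref{eq-smooth},
\[
\chir(V)=[\Motr(V^\an)(-\dim V)]=\Rig^*\chi_K[V].
\]

\emph{The middle square.} We must show that the ring morphisms $\chir$ and $\mathfrak F\circ\chi_{\hat\mu}\circ\Vol$ are equal, and we compare them on the generators of Lemma \ref{lem-generators}. On $\val^{-1}(\Delta)$ both take the value $\eu_c(\Delta)(\eL-1)^n$, by Lemma \ref{lem-gamma} and \eqref{eq-values}. For a chart $X$ of dimension $d$, their values on $Q_r^\Rig(X,f)$ are respectively
\[
[\Motr(Q_r^\Rig(X,f))(-d)]\quad\text{and}\quad[\Motr(Q_r^\an(X,f))(-d)],
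\]
by Theorem \ref{thm-general} and \eqref{eq-values}. These are equal by Theorem \ref{thm-ayoub}.

\emph{The right square.} This is \eqref{eq-right}.
\end{proof}

\end{document}
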